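\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\begin{document}
\title{On the unramified cohomology of generic diagonal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Uematsu proved that the Brauer group of the generic diagonal cubic surface is constant. Colliot-Th\'el\`ene and Skorobogatov extended this to the $i$-th unramified cohomology of the generic diagonal hypersurface of degree $d$ in $\P^n$, for $i\le3$ and $n\ge i+1$.

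We show that this range fails for every $i\ge4$ and every $d\ge2$: non-constant classes exist whenever $i\le n<2^{i-1}$. Conversely, if $d$ is squarefree with largest prime factor $p$, all classes with coefficients in $\Q/\Z(i-1)$ or $\mu_m^{\otimes(i-1)}$ are constant once $n\ge\max(3,dp^{i-2})$. For $i=4$, coefficients in $\Q/\Z(3)$, $n\ge4$ and $3\le d\le n$, the exact condition is $n\ge6$.
\end{abstract}

\section{Introduction}
Fix a field $k$ of characteristic zero and an integer $d\ge2$. Let $a_1,\dots,a_n$ be indeterminates and put $F=k(a_1,\dots,a_n)$. The generic diagonal hypersurface $V=V_n\subset\P^n_F$ is given by
\[
 x_0^d+a_1x_1^d+\dots+a_nx_n^d=0 .
\]
For a field $E$ and an integer $m\ge2$ we write
\[
 H^i_m(E)=H^i(E,\mu_m^{\otimes(i-1)}),\qquad H^i_\infty(E)=H^i(E,\Q/\Z(i-1)).
\]
If $Y$ is a smooth integral $E$-variety and $m\le\infty$, the classes in $H^i_m(E(Y))$ with no residue along any divisor of $Y$ form the unramified cohomology group $H^i_{m,\nr}(Y)$. We call a class \emph{constant} if it lies in the image of
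\[
 \eta^i_m(Y)\colon H^i_m(E)\to H^i_{m,\nr}(Y).
\]
In particular, $\eta^2_\infty(Y)$ is the map $\Br(E)\to\Br(Y)$. We consider two problems:
\begin{itemize}
\item[(1)] For which $n$ is $\eta^i_m(V)$ an isomorphism?
\item[(2)] When it is not, how can one construct non-constant classes?
\end{itemize}

The first result is due to Uematsu \cite{U}. He proved $\Br(V)/\Br(F)=0$ for $d=n=3$ and deduced that the Brauer groups of diagonal cubic surfaces have no uniform generator. Santens \cite{Sa} treated quartic surfaces, and Gvirtz-Chen and Skorobogatov \cite{GS} treated surfaces of any degree. The closest earlier work is that of Colliot-Th\'el\`ene and Skorobogatov \cite{CTS}. Their theorem, which allows arbitrary finite coefficients, gives:
\begin{equation}\label{eq:CTS}
 \eta^i_m(V_n)\text{ is an isomorphism if } i\le3 \text{ and } n\ge i+1.
\end{equation}

It is natural to hope that the condition $i\le3$ can be dropped. Our first theorem shows that it cannot, for any $i\ge4$ and any $d$, and that $n$ must grow exponentially with $i$.

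\begin{thm}\label{thm:lower}
Let $3\le i\le n$.

{\rm(1)} If $m<\infty$, $\gcd(m,d)>1$ and $n<2^{i-1}$, then the kernel and the cokernel of $\eta^i_m(V)$ are both infinite.

{\rm(2)} If $d\ge3$ and $n\le2^{i-2}+1$, then the cokernel of $\eta^i_\infty(V)$ is infinite.
\end{thm}

The second theorem extends Uematsu's theorem to all $i$, in a range of this necessary exponential shape. The base of the exponential depends only on the primes common to $d$ and $m$. By convention, every prime divides $\infty$.

\begin{thm}\label{thm:upper}
Let $i\ge2$, $n\ge3$ and $m\le\infty$. Assume that $\ell^2\nmid d$ for every prime $\ell\mid m$. Let $p$ be the largest prime dividing both $d$ and $m$, and put $p=1$ if there is none. If
\[
 n\ge d\,p^{\,i-2},
\]
then $\eta^i_m(V)$ is an isomorphism.
\end{thm}

For cubics and $m=\infty$ the condition is $n\ge3^{i-1}$, and Uematsu's theorem is its first case. If $m$ is prime to $d$, the condition is $n\ge d$, whatever $i$ is. The two theorems together locate the least $i\ge2$ for which $H^i_{2,\nr}(V)$ has a non-constant class when $d\equiv2\pmod4$. It is $\log_2n+O_d(1)$, and it is exactly $\lfloor\log_2n\rfloor+2$ for $d=2$, $n\ge3$.

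In the first degree not covered by (\ref{eq:CTS}) we can be more precise.

\begin{thm}\label{thm:four}
Let $n\ge4$.

{\rm(1)} If $3\le d\le n$, then $\eta^4_\infty(V)$ is surjective if and only if $n\ge6$.

{\rm(2)} If $d=3$ and $n\ne9$, then $\eta^4_3(V)$ is an isomorphism if and only if $n\ge10$.
\end{thm}

This gives an analogue in degree four of Uematsu's result on uniform generators. For $P\in(k^*)^n$ let $V_P$ be the diagonal hypersurface with coefficients $(1,P)$. As in \cite[\S2]{U}, an unramified class on $V$ spreads out over a dense open subset of $\G_m^n$, and so can be specialized to $V_P$ for $P$ in that subset.

\begin{cor}\label{cor:uniform}
Let $k=\mathbb{C}(t_1,\dots,t_4)$, $6\le n\le9$ and $3\le d\le n$. The points $P$ for which $H^4_{\infty,\nr}(V_P)$ has a non-constant class are Zariski dense in $\G_m^n$. Nevertheless, each class in $H^4_{\infty,\nr}(V)$ has constant specializations on a dense open subset.
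\end{cor}

Some cases remain open. For odd $p$ we do not close the gap between the bases $2$ and $p$ in Theorems \ref{thm:lower} and \ref{thm:upper}. We prove no upper bound for $i\ge5$ when $\ell^2\mid d$ for a prime $\ell\mid m$, and we do not decide the case $n=9$ of Theorem \ref{thm:four}(2).

In \S\ref{sec:unram} we compare $V$ in degree $i$ with arbitrary diagonal hypersurfaces in degree $i-1$. In \S\ref{sec:motivic} we prepare the motivic tools. Theorems \ref{thm:lower} and \ref{thm:upper} are proved in \S\ref{sec:lower} and \S\ref{sec:upper}, and Theorem \ref{thm:four} and its corollary in \S\ref{sec:four}. Theorem \ref{thm:lower} and Theorem \ref{thm:four}(1) do not depend on \S\ref{sec:motivic}.

\begin{notation}
All fields have characteristic zero, and $\bar E$ is an algebraic closure of $E$. A diagonal hypersurface has all its coefficients non-zero. We use the norm residue theorem of Rost and Voevodsky \cite{V11} freely. It identifies $H^j_m(E)$ with the $m$-torsion of $H^j_\infty(E)$, and likewise for unramified cohomology.
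\end{notation}

\section{Preliminaries of unramified cohomology}\label{sec:unram}
We use the following standard facts, valid for $m\le\infty$; see \cite[\S\S3--4]{CT95} and \cite{R96}.
\begin{itemize}
\item[(U1)] With $P$ running over the closed points of $\A^1_E$, residues give an exact sequence
\[
 0\to H^j_m(E)\to H^j_m(E(a))\to\textstyle\bigoplus_PH^{j-1}_m(E(P))\to0.
\]
\item[(U2)] The residue maps on a variety form a complex. They commute with corestriction, and with restriction when the ramification index is $1$.
\item[(U3)] $H^j_{m,\nr}$ is contravariant for morphisms of smooth varieties and invariant under vector bundles. For projective $Y$ it consists of the classes unramified at all divisorial valuations of $E(Y)/E$. In particular, unramified classes can be evaluated at points, and they are constant if $Y$ is projective and rational.
\end{itemize}

Let $n\ge3$ and $F_0=k(a_1,\dots,a_{n-1})$. Taking $a_n$ as a coordinate on $\A^1$, the equation of $V$ defines a smooth $F_0$-variety $\cV\subset\P^n\times\A^1$. Its open subset $x_n\ne0$ is isomorphic to $\A^n_{F_0}$.

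The fibre $Y_P$ over a closed point $P\ne0$ of $\A^1$ is a diagonal hypersurface. The fibre over $0$ is a cone over $Y_0:=V_{n-1}$, and the complement of its vertex is a line bundle over $Y_0$. By (U2) and (U3), residues along the fibres define maps
\[
 \partial_P\colon H^i_{m,\nr}(V)\to H^{i-1}_{m,\nr}(Y_P),\qquad
 \partial_P\circ\eta^i_m(V)=\eta^{i-1}_m(Y_P)\circ\partial_P .
\]
The next proposition is a one-parameter form of the argument of \cite{CTS}, which is based on an idea of Florence.

\begin{prop}\label{prop:up}
Suppose that $\eta^{i-1}_m$ is surjective (resp.\ injective) for $V_{n-1}$ and for every diagonal hypersurface of degree $d$ in $\P^n$ over every extension of $k$. Then $\eta^i_m(V_n)$ is surjective (resp.\ injective).
\end{prop}
\begin{proof}
Let $\alpha\in H^i_{m,\nr}(V)$. If all $\partial_P\alpha$ are constant, then by (U1) we can subtract a constant class so that they all vanish. Then $\alpha$ is unramified on $\cV\supset\A^n_{F_0}$, so it comes from $H^i_m(F_0)$.

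If all $\eta^{i-1}_m(Y_P)$ are injective, an element of the kernel of $\eta^i_m(V)$ has no residues on $\A^1$, so it lies in $H^i_m(F_0)$. It is zero because $F(V)/F_0$ is purely transcendental.
\end{proof}

Since the family is isotrivial, there is a converse.

\begin{prop}\label{prop:down}
Let $Y\subset\P^n$ be a diagonal hypersurface of degree $d$ over $\bar k(t_1,\dots,t_{n-1})$. If the kernel (resp.\ cokernel) of $\eta^{i-1}_m(Y)$ is non-zero, then the kernel (resp.\ cokernel) of $\eta^i_m(V_n)$ is infinite.
\end{prop}
\begin{proof}
We first show that, for $P\ne0$, the map $\partial_P$ is surjective on the kernels and on the cokernels of $\eta$. Put $E=F_0(P)$ and let $b\in E^*$ be the value of $a_n$. The morphism $\G_{m,E}\to\G_{m,F_0}$ given by $a_n=bs^d$ is finite \'etale, and the pull-back of $\cV$ is $Y_P\times\G_m$. The point $s=1$ lies over $P$ and has the same residue field.

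Put $L=E(s)$. For $\gamma\in H^{i-1}_{m,\nr}(Y_P)$, the class
\begin{equation}\label{eq:lift}
 \alpha=\cores_{L(V)/F(V)}\bigl(\{s-1\}\cdot\gamma\bigr)
\end{equation}
is unramified on $V$. As $s-1$ is a unit at the other points over $P$, (U2) gives $\partial_P\alpha=\pm\gamma$. Similarly, if $\gamma\in H^{i-1}_m(E)$ dies in $E(Y_P)$, then $\cores_{L/F}(\{s-1\}\cdot\gamma)$ dies in $F(V)$ and has residue $\pm\gamma$ at $P$.

A class has only finitely many non-zero residues. So it suffices to find infinitely many $P$ for which the kernel (resp.\ cokernel) of $\eta^{i-1}_m(Y_P)$ is non-zero. By a limit argument we may replace the base field of $Y$ by $E=k'(t_1,\dots,t_{n-1})$, with $k'/k$ finite.

Let $1,b_1,\dots,b_n$ be the coefficients of $Y$. Multiplying $b_1,\dots,b_{n-1}$ successively by $d$-th powers, we make them a transcendence basis of $E/k$, and we identify $F_0$ with $k(b_1,\dots,b_{n-1})$. Write $E=F_0(z)$. The conjugates over $F_0$ of the polynomial $b_n(z+T)^d$ are pairwise distinct, since their roots are. Hence $b_n(z+\lambda)^d$ is a non-zero generator of $E/F_0$ for all but finitely many $\lambda\in k$. These generators define infinitely many points $P$ with $F_0(P)\cong E$ and $Y_P\cong Y$.
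\end{proof}

\section{Preliminaries of motivic cohomology}\label{sec:motivic}
Fix a prime $\ell$. The purpose of this section is the following statement.

\begin{prop}\label{prop:descent}
Let $j\ge2$. Let $Y$ be a smooth complete intersection in a projective space over $E$, with one equation of degree $\ell$ and all other equations of degree prime to $\ell$. Let $\eta$ be the $\ell$-primary part of $\eta^j_\infty(Y)$.

{\rm(1)} If $\dim Y\ge\ell^j-1$, then $\eta$ is injective, and its image consists of the classes whose two pull-backs to $Y\times Y$ agree.

{\rm(2)} If $\ell$ is odd and $\dim Y\ge\ell^{j-1}$, then $\eta$ is injective.
\end{prop}

The tools are Voevodsky's. The passage from motivic to unramified cohomology follows Kahn and Sujatha \cite{KS}, and the degree computation in (2) is modelled on Rost \cite{R07}. For quadrics and $j\le4$, see \cite{KRS}.

By transfer we may assume $\mu_\ell\subset E$. Write $H^{s,w}$ for motivic cohomology with coefficients $\Z/\ell$, and $\doteq$ for equality up to a factor in $(\Z/\ell)^*$. We have $H^{*,*}(E)=(K^M_*(E)/\ell)[\tau]$ with $\tau\in H^{0,1}$. Let $\beta$ be the Bockstein, and put
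\[
 \rho=\beta\tau\in H^{1,1}(E),\qquad c_r=(\ell^r-1)/(\ell-1).
\]
Recall that $H^{s,w}=0$ for $w<0$, and that $H^{s,w}(Z)=0$ for $s>2w$ if $Z$ is a smooth variety. A \emph{$\nu_r$-variety} is a smooth projective variety of dimension $D=\ell^r-1$ whose additive characteristic number $s_D$ (its degree, if $r=0$) is divisible by $\ell$ exactly once. We quote four results.

\begin{itemize}
\item[(M1)] \cite[\S\S9--13]{V03}. The reduced powers $P^c$ satisfy the Cartan formula, $P^cx=x^\ell$ on $H^{2c,c}$, and $P^c\tau=0$ for $c>0$. The admissible monomials and the Milnor basis are both bases of the Steenrod algebra over $H^{*,*}(E)$. The Milnor operation $Q_r$ has bidegree $(2\ell^r-1,\ell^r-1)$, and $Q_0=\beta$. If $Q_hx=0$ for all $h<r$, then $Q_r(xy)=Q_r(x)y\pm xQ_r(y)$.

\item[(M2)] \cite[\S3]{V10}. For $s\ge2w$, the motive modulo $\ell$ of the Eilenberg--MacLane space representing $H^{s,w}$ is a direct sum of Tate motives.

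\item[(M3)] \cite[\S3, especially Theorem 3.8]{V11}. Let $v\in H^{2c+1,w}$ be a class on a smooth simplicial scheme, with $c,w>0$. Define motives over that scheme by
\[
 \one(w)[2c]\to M_v\to\one\xrightarrow{v}\one(w)[2c+1],\qquad N_v=\mathrm{Sym}^{\ell-1}M_v .
\]
Then $N_v$ is an iterated extension of the $\one(hw)[2hc]$, $0\le h<\ell$. There is a natural class $\phi(v)\in H^{2\ell c+2,\ell w}$ whose composite with $N_v\to\one$ is zero. It satisfies $\phi(\tau v)=\tau^\ell\phi(v)$, and $\phi(v)\doteq\beta P^cv$ if $w=c$.

\item[(M4)] \cite[Lemma 4.1]{V11}. Let $Z$ be a $\nu_r$-variety of dimension $D$. Let $C$ be the cofibre of the duality map from the sphere spectrum to the Thom spectrum of $-T_Z$. Let $\iota\in H^{1,0}(C)$ be the boundary class, and $\theta\in H^{-2D,-D}(C)$ the unique lift of the Thom class. Then $Q_r\theta\doteq\iota$. (For $r=0$ this is immediate.)
\end{itemize}

\begin{lem}\label{lem:operations}
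{\rm(1)} For $r\ge1$ we have $Q_r\cdots Q_0\doteq\beta P^{c_r}Q_{r-1}\cdots Q_0$.

{\rm(2)} Let $c\ge2$. Modulo multiples of $\rho$, we have $\beta P^cv=0$ for $v\in H^{2c,c-1}$, and $\beta P^cv\doteq\tau^{\ell-1}\phi(v)$ for $v\in H^{2c+1,c-1}$.
\end{lem}
\begin{proof}
(1) A Milnor basis element with $h$ factors $Q$ has bidegree $(s,w)$ with $s-2w=h$ and $w\ge\sum_{g<h}(\ell^g-1)$. Non-zero coefficients have $s-2w\le0$ and $w\ge0$. Hence, in the bidegree of $Q_r\cdots Q_0$, the Steenrod algebra is spanned over $\Z/\ell$ by that element. The admissible monomial $\beta P^{c_r}\cdots\beta P^{c_1}\beta$ is non-zero and has this bidegree. Applying this for $r$ and for $r-1$ gives (1).

(2) We may take for $v$ the universal class on an Eilenberg--MacLane space $K$. By (M2), $H^{*,*}(K)$ is a product of shifted copies of $H^{*,*}(E)$. So multiplication by $\tau$ is injective on $H^{*,*}(K)/\rho$. In this quotient the Cartan formula gives $\tau\beta P^cv=\beta P^c(\tau v)$. In the first case the right side is $\beta((\tau v)^\ell)=0$. In the second it is $\doteq\phi(\tau v)=\tau^\ell\phi(v)$. Now cancel $\tau$.
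\end{proof}

Let $\cY$ be the \v Cech simplicial scheme of $Y$, with terms $Y,Y^2,\dots$, and let $\widetilde\cY$ be the cofibre of $\cY_+\to S^0$. Put $R^{s,w}=\widetilde H^{s+1,w}(\widetilde\cY)$. For $s>w$ the boundary map identifies $H^{s,w}(\cY)$ with $R^{s,w}$. The Beilinson--Lichtenbaum theorem \cite[\S6]{V11} embeds $\widetilde H^{s+1,w}$ in \'etale cohomology for $s\le w$. Since $\widetilde\cY$ is \'etale acyclic,
\begin{equation}\label{eq:BL}
 R^{s,w}=0\qquad(s\le w).
\end{equation}
As in \cite[\S\S4--5]{V11}, we regard Tate motives over $\cY$ as motives over $E$, so that $\one=M(\cY)$. The next lemma is extracted from the proof of the motivic degree theorem in \cite[\S4]{V11}.

\begin{lem}\label{lem:contraction}
Let $Z\subset Y$ be a $\nu_r$-variety of dimension $D$, with fundamental class $[Z]\colon\one(D)[2D]\to M(Z)$. There is an operator $\Phi_r$ on $R^{*,*}$, of bidegree $(-2D-1,-D)$, with the following properties.

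{\rm(1)} It commutes with $\rho$ up to sign. If $\Phi_rx=0$, then $x\doteq\Phi_rQ_rx$.

{\rm(2)} Let $v\in H^{2c+1,w}(\cY)$, and let $f\colon M(Z)\to M_v$ lift the structure map $M(Z)\to\one$. Let $f^{\ell-1}\colon M(Z)\to N_v$ be its power, defined using the diagonal of $Z$. If $f^{\ell-1}\circ[Z]=0$, then $\Phi_r(\tau^h\phi(v))=0$ for all $h\ge0$.
\end{lem}
\begin{proof}
Since $Z$ maps to $Y$, we have $M(Z)\otimes M(\widetilde\cY)=0$. So $x\mapsto\iota\wedge x$ is an isomorphism from the cohomology of $\widetilde\cY$ to that of $C\wedge\widetilde\cY$. Define $\Phi_r$ by $\theta\wedge x=\iota\wedge\Phi_rx$. It commutes with $\rho$ up to sign.

All $Q_h$ kill $\iota$. For $h<r$, the class $Q_h\theta$ lies in a group $H^{2w+1,w}(C)$ with $w<0$, which is zero by the cofibre sequence. Applying $Q_r$ to the defining equation and using (M1) and (M4), we get $x\doteq\Phi_rQ_rx\pm Q_r\Phi_rx$. This proves (1).

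The motive $M(C)(D)[2D]\otimes\one$ is the cone of $[Z]$. The map from this cone to $\one$ induced by $\theta$ extends the structure map of $Z$. It is the only extension, because $\Hom(\one(D)[2D+1],\one)=0$. Under the hypothesis of (2), $f^{\ell-1}$ extends to the cone, so this map factors through $N_v\to\one$. Hence $\theta\wedge\tau^h\phi(v)=0$ by (M3).
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop:descent}}]
In Step 1 we reduce to the vanishing of certain groups $R^{s,w}$. In Step 2 we express their elements through the operators $\Phi_r$. Steps 3 and 4 prove the vanishing needed for (1) and (2).

{\bf Step 1.} Let $\mathcal H$ be the Zariski sheaf associated with $H^j(-,\Q_\ell/\Z_\ell(j-1))$. By the Beilinson--Lichtenbaum theorem, $\Z_{(\ell)}(j-1)$ is the truncation in degrees $\le j$ of the derived direct image of its \'etale version. The next cohomology sheaf of that direct image is $\mathcal H$. As $\cY$ has the \'etale cohomology of $E$, we obtain an exact sequence
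\begin{multline*}
0\to H^{j+1}(\cY,\Z_{(\ell)}(j-1))\to H^j(E,\Q_\ell/\Z_\ell(j-1))\\
\to H^0(\cY,\mathcal H)\to H^{j+2}(\cY,\Z_{(\ell)}(j-1)).
\end{multline*}
Here $H^0(\cY,\mathcal H)$ is the group of unramified classes whose two pull-backs agree. The two outer groups vanish when $Y$ has a rational point, so they are torsion by transfer. Their $\ell$-torsion subgroups are quotients of $R^{j,j-1}$ and $R^{j+1,j-1}$. We must show that both of these vanish in case (1), and that the first vanishes in case (2).

{\bf Step 2.} A smooth linear section of $Y$ of dimension $D=\ell^r-1$ is a $\nu_r$-variety. This is clear for $r=0$. For $r>0$, if the degrees of the equations are $e_1=\ell,e_2,\dots,e_g$, then
\[
 s_D=\Bigl(D+g+1-\sum e_h^D\Bigr)\prod e_h,
\]
and the first factor is $\equiv D+2\equiv1\pmod\ell$. So $\Phi_r$ is defined whenever $\ell^r-1\le\dim Y$.

Let $u\in R^{w+\varepsilon,w}$ with $\varepsilon\in\{1,2\}$. If $\varepsilon=2$, assume that $R^{w'+1,w'}=0$ for all $w'\le w$. Put $u_0=u$ and $u_{r+1}=Q_ru_r$. Then $u_r$ has weight $w+c_r-r$, and its degree exceeds its weight by $\varepsilon+c_r$.

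Since $c_r\le\ell^r-1$, the class $\Phi_ru_r$ has weight at most $w$, and its degree exceeds its weight by at most $\varepsilon-1$. It is zero by (\ref{eq:BL}) and our assumption. Lemmas \ref{lem:contraction}(1) and \ref{lem:operations}(1) therefore give
\begin{equation}\label{eq:recover}
 u\doteq\Phi_0\cdots\Phi_r\,\beta P^{c_r}u_r\qquad(r\ge1,\ \ell^r-1\le\dim Y).
\end{equation}

{\bf Step 3.} In case (1) we prove $R^{w+1,w}=R^{w+2,w}=0$ for $w\le j-1$, by induction on $w$. For $w=0$ this holds because all powers of $Y$ are connected. Let $w\ge1$, and treat $\varepsilon=1$ before $\varepsilon=2$. Take $r=w+1$ and $c=c_r$. Then $v=u_r$ lies in $H^{2c-1+\varepsilon,c-1}(\cY)$.

We claim that $\Phi_r\beta P^cv$ is a multiple of $\rho$. For $\varepsilon=1$ this follows from Lemma \ref{lem:operations}(2). For $\varepsilon=2$ we need in addition $\Phi_r(\tau^{\ell-1}\phi(v))=0$. The class $v$ vanishes on the $\nu_r$-variety $Z$ for degree reasons, so a lift $f$ as in Lemma \ref{lem:contraction}(2) exists. The constituents of $N_v$ have weight at most $(\ell-1)(c-1)<D$. Hence $\Hom(\one(D)[2D],N_v)=0$, and that lemma proves the claim.

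By (\ref{eq:recover}), $u$ lies in $\rho R^{w-1+\varepsilon,w-1}$, which is zero by induction.

{\bf Step 4.} In case (2) take $\varepsilon=1$, $r=w=j-1$ and $c=c_r$. Now $v=u_r\in H^{2c+1,c}(\cY)$ and $\beta P^cv\doteq\phi(v)$. Since $v$ vanishes on $Y$, we can choose the lift $f$ on all of $M(Y)$. By (\ref{eq:recover}) and Lemma \ref{lem:contraction}(2), it suffices to show $f^{\ell-1}\circ[Z]=0$.

Exactly one constituent of $N_v$ has weight $D=(\ell-1)c$, and the others have smaller weight. So $\Hom(\one(D)[2D],N_v)=\Z/\ell$, and we may compute over $\bar E$. There $M_v=\one\oplus\one(c)[2c]$, the second component of $f$ is a class $H\in\CH^c(Y_{\bar E})/\ell$, and
\[
 f^{\ell-1}\circ[Z]=\deg\bigl(H^{\ell-1}|_Z\bigr).
\]
As $\ell$ is odd, $2c\le D<\dim Y$. By the weak Lefschetz theorem, the \'etale class of $H$ is a multiple of a power of the hyperplane class. So this degree is a multiple of $\deg Y$, which is zero modulo $\ell$.
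\end{proof}

\section{The case $n<2^{i-1}$}\label{sec:lower}
For non-zero elements $t_1,t_2,\dots$ of a field, put $\sigma_j=\{t_1,\dots,t_j\}\in K^M_j/d$. Define diagonal forms $\pi_j$ in $2^j$ variables by
\[
 \pi_0(x)=x^d,\qquad\pi_j(x',x'')=\pi_{j-1}(x')-t_j\pi_{j-1}(x'').
\]
These are the Fermat--Pfister forms. The following relation is known (Schreieder \cite{Sch}; see also Krashen and Matzri \cite{KM}), and we include the short proof.

\begin{lem}\label{lem:pfister}
Let $x$ be a non-zero vector. If $\pi_j(x)=0$, then $\sigma_j=0$. If $\pi_j(x)\ne0$, then $\sigma_j\cdot\{\pi_j(x)\}=0$.
\end{lem}
\begin{proof}
The case $j=0$ is clear. In the inductive step we may assume $\sigma_{j-1}\ne0$, so that $\pi_{j-1}$ has no non-trivial zero. Write $\pi_j(x)=A-t_jB$. Then $A$ and $B$ are not both zero, and $\sigma_{j-1}$ annihilates $\{A\}$ and $\{B\}$ whenever these are defined. If $A=t_jB$, this gives $\sigma_j=0$. The second assertion is immediate if $B=0$, and follows from $\{t_j,-t_j\}=0$ if $A=0$. Otherwise
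\[
 \sigma_{j-1}\cdot\{t_j,A-t_jB\}=\sigma_{j-1}\cdot\{t_jB/A,\,1-t_jB/A\}=0.\qedhere
\]
\end{proof}

Now let $E=\bar k(t_1,\dots,t_r)$, with indeterminates $t_h$ and $r\ge j\ge2$. We fix compatible roots of unity. Over all extensions of $E$ we then identify $H^j_\infty$ with $K^M_j\otimes\Q/\Z$, and $K^M_j/d$ with its $d$-torsion. Iterated residues show that $\sigma_j\in H^j_\infty(E)$ has order $d$.

The first construction turns a kernel into a cokernel, as is done for quadrics in \cite[\S7]{KRS}.

\begin{lem}\label{lem:finite}
Let $Y$ be a diagonal hypersurface of degree $d$ and positive dimension over $E$, such that $\sigma_j$ dies in $E(Y)$. If $m<\infty$ and $\gcd(m,d)>1$, then $\eta^j_m(Y)$ is neither injective nor surjective.
\end{lem}
\begin{proof}
The kernel $N$ of $\eta^j_\infty(Y)$ is killed by $d$, because $Y$ has a zero-cycle of degree $d$. It contains an element of order $d$. So $N$ has non-zero $m$-torsion, and $mN\ne N$.

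Choose $\sigma\in N\setminus mN$. Since $H^j_\infty(E)$ is divisible, $\sigma=m\gamma$ for some $\gamma\in H^j_\infty(E)$. The image of $\gamma$ in $H^j_{\infty,\nr}(Y)$ is killed by $m$, so it lies in $H^j_{m,\nr}(Y)$. If it came from $\gamma'\in H^j_m(E)$, we would have $\gamma-\gamma'\in N$ and $\sigma=m(\gamma-\gamma')\in mN$, a contradiction.
\end{proof}

The second construction extends to higher degrees the symbols found on cubic surfaces by Manin and by Uematsu \cite[Theorem 1.1]{U}.

\begin{lem}\label{lem:manin}
Let $d\ge3$ and $3\le n\le2^{j-1}+1$. Let $\pi$ be the restriction of $\pi_{j-1}$ to $n-1$ of its variables, and let $\zeta$ be a primitive $d$-th root of unity. On the hypersurface $Y\subset\P^n_E$ given by $x^d-y^d=t_j\pi(z)$, the class
\[
 \gamma=\Bigl\{t_1,\dots,t_{j-1},\frac{x-y}{x-\zeta y}\Bigr\}\in K^M_j(E(Y))/d\subset H^j_\infty(E(Y))
\]
is unramified and not constant.
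\end{lem}
\begin{proof}
Put $g=(x-y)/(x-\zeta y)$. At the generic point of a component of the divisor of $g$ we have $\pi(z)=0$. We also have $z\ne0$ there, since the component has positive dimension. By Lemma \ref{lem:pfister}, $\sigma_{j-1}$ dies in its function field. So $\gamma$ is unramified.

At the point $(\zeta^2:1:0)$, the function $g$ is a unit with value in $\bar k^*$. So $\gamma$ has value $0$ there. On the other hand,
\[
 g=t_j\,\pi(z/y)\,u,\qquad u=\frac{y^d(x-y)}{(x^d-y^d)(x-\zeta y)}.
\]
Lemma \ref{lem:pfister} gives $\gamma=\sigma_{j-1}\cdot\{t_ju\}$. At $(1:1:0)$, the function $u$ is a unit with value in $\bar k^*$. So $\gamma$ has value $\sigma_j\ne0$ there.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:lower}}]
Take $j=i-1$ and $r=n-1\ge j$. For (1), let $Y$ be defined by the restriction of $\pi_j$ to $n+1\le2^j$ of its variables. By Lemma \ref{lem:pfister}, Lemma \ref{lem:finite} applies to $Y$. For (2), take $Y$ as in Lemma \ref{lem:manin}. In both cases we conclude by Proposition \ref{prop:down}. The non-constant classes on $V$ are given by (\ref{eq:lift}).
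\end{proof}

\section{The case $n\ge dp^{i-2}$}\label{sec:upper}
In view of Proposition \ref{prop:up}, we need a result on all diagonal hypersurfaces.

\begin{thm}\label{thm:all}
Let $Y\subset\P^n$ be a diagonal hypersurface of degree $d$ over a field $E$. Let $\ell$ be a prime with $\ell^2\nmid d$, and put $q=\gcd(\ell,d)$. If $j\ge2$ and $n\ge dq^{j-1}$, then the $\ell$-primary part of $\eta^j_\infty(Y)$ is an isomorphism.
\end{thm}
\begin{proof}
All classes in this proof are $\ell$-primary. Write $d=qe$, so that $\ell\nmid e$ and $n\ge eq^j$. Step 1 treats prime degree. Step 2 treats certain quotients of $Y$, which are fibred in hypersurfaces of degree $q$. Step 3 shows that these quotients account for all unramified classes. The last two steps are suggested by the inductive structure of Fermat varieties \cite{SK}.

{\bf Step 1.} Suppose $d=\ell$. Let $P$ and $Q$ be the two tautological points of $Y$ over $L=E(Y\times Y)$. By Proposition \ref{prop:descent}(1), it suffices to show $\alpha(P)=\alpha(Q)$ for every unramified class $\alpha$. If $\ell=2$, this holds because $Y_L$ is rational.

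Let $\ell$ be odd, and let $f$ be the form defining $Y$. Consider the subscheme $Z\subset\P^n_L$ of points $x$ such that $f(P+Tx)$ and $f(Q+Tx)$ vanish identically in $T$. It is cut out by $f$ and by two equations of each degree $1,\dots,\ell-1$. It is non-empty since $2\ell-1\le n$. It contains neither $P$ nor $Q$, since the line $PQ$ does not lie on $Y$.

We claim that $Z$ is smooth of dimension $n-2\ell+1$. Every line on $Y$ through a general point is free. At a free line, the scheme of lines is smooth of dimension $2n-\ell-3$, and the evaluation map from the universal line to $Y$ is smooth \cite[II.3]{Ko}. So the scheme $I$ of pairs of distinct points on a free line is smooth of dimension $2n-\ell-1$, and its second projection to $Y$ is smooth. Hence $I\times_YI$ is smooth of pure dimension $3n-2\ell-1$. Its generic fibre over $Y\times Y$ is $Z$, and the claim follows by generic smoothness.

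Thus $Z$ is a smooth complete intersection of dimension at least $\ell^j-2\ell+1\ge\ell^{j-1}$. Over $L(Z)$ the points $P$ and $Q$ are joined by a chain of two lines. So $\alpha(P)-\alpha(Q)$ dies in $L(Z)$, and it is zero by Proposition \ref{prop:descent}(2).

{\bf Step 2.} We return to general $d$, and write $Y\colon\sum b_hx_h^d=0$. Let $\Pi$ be a partition of $\{0,\dots,n\}$ into non-empty blocks $S_0,\dots,S_r$ with $r\ge q^j$. Choose one variable $z_g$ in each block $S_g$. Let $E_\Pi\subset E(Y)$ be the subfield generated by the ratios $x_h/z_g$ for $h\in S_g$ and by the $(z_g/z_0)^e$. It is the function field of
\[
 W\colon\ \sum_{g=0}^rf_g\,y_g^q=0\quad\text{in }B\times\P^r,\qquad f_g=\sum_{h\in S_g}b_h(x_h/z_g)^d .
\]
Here $y_g=z_g^e$, and $B$ is the affine space whose coordinates are the non-trivial ratios $x_h/z_g$.

We claim that a class $\alpha\in H^j_\infty(E_\Pi)$ which is unramified at all divisorial valuations comes from $E$. If $q=1$, this holds because $W$ is rational. Let $q=\ell$. By Step 1, applied to the generic fibre of $W\to B$, the class $\alpha$ comes from some $\gamma\in H^j_\infty(E(B))$.

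Let $x\in B$ have codimension one. The $f_g$ involve disjoint sets of variables, so at most one of them vanishes at $x$. The fibre $W_x$ is therefore a diagonal hypersurface of degree $\ell$ in $\P^r$, or a cone over one in $\P^{r-1}$. In either case $H^{j-1}_\infty(E(x))$ injects into the cohomology of the function field of $W_x$. For $j=2$ this is geometric integrality. For $j>2$ it is Step 1, since $r-1\ge\ell^{j-1}$.

As $\alpha$ is unramified along $W_x$, (U2) gives $\partial_x\gamma=0$. So $\gamma$ is unramified on the affine space $B$, and the claim follows.

{\bf Step 3.} The group scheme $G=\mu_e^{n+1}/\mu_e$ acts on $Y$. The Galois-invariant part of $\Z[1/e][G(\bar E)]$ then acts on the unramified classes: a closed point $g\in G$ acts by $\cores_{E(g)/E}\circ g^*$.

Let $G_\Pi\subset G$ consist of the elements which are constant on each block of $\Pi$, and let $\epsilon_\Pi$ be the idempotent which averages over $G_\Pi(\bar E)$. The extension $E(Y)/E_\Pi$ is a $G_\Pi$-torsor. So $\epsilon_\Pi$ acts as $e^{-r}$ times corestriction to $E_\Pi$ followed by restriction. By Step 2, it sends unramified classes to constant ones.

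A character $\chi$ of $G(\bar E)$ is a tuple $(\chi_0,\dots,\chi_n)$ in $\Z/e$ with sum zero. Any $e$ elements of $\Z/e$ contain a non-empty subfamily with sum zero. So the indices can be partitioned into blocks of size at most $e$, each with sum zero. This partition $\Pi$ has at least $(n+1)/e>q^j$ blocks, and $\chi(\epsilon_\Pi)=1$. Since $\chi$ was arbitrary,
\[
 \prod_\Pi(1-\epsilon_\Pi)=0,
\]
where $\Pi$ runs over the partitions of Step 2. Expanding this product shows that every unramified class is constant.

Finally, $x_h\mapsto x_h^e$ maps $Y$ onto a diagonal hypersurface of degree $q$, and this map has degree prime to $\ell$. The target is a hyperplane or is covered by Step 1. Injectivity follows by transfer.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:upper}}]
If $p=1$, apply Theorem \ref{thm:all} to $V$ with $j=i$, and take $m$-torsion. If $p>1$, we use induction on $i$. The case $i=2$ is (\ref{eq:CTS}). For $i\ge3$ we have $n-1\ge\max(3,dp^{i-3})$, so $\eta^{i-1}_m(V_{n-1})$ is an isomorphism. By Theorem \ref{thm:all}, so is $\eta^{i-1}_m(Y)$ for every diagonal $Y\subset\P^n$ of degree $d$. Proposition \ref{prop:up} completes the proof.
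\end{proof}

\section{The case $i=4$}\label{sec:four}
For hypersurfaces defined over $\mathbb C$, the next lemma is due to Colliot-Th\'el\`ene \cite[\S5]{CT15}. We need it over arbitrary fields.

\begin{lem}\label{lem:fano}
If $Y\subset\P^n_E$ is a smooth hypersurface of degree $d\le n$ and $n\ge6$, then $\eta^3_\infty(Y)$ is surjective.
\end{lem}
\begin{proof}
Bloch--Ogus theory \cite{BO} gives an exact sequence
\[
 H^3(Y,\Q/\Z(2))\to H^3_{\infty,\nr}(Y)\to\CH^2(Y)\otimes\Q/\Z\to H^4(Y,\Q/\Z(2)).
\]
By the weak Lefschetz theorem, the first group comes from $\P^n_E$. Its elements are therefore constant on $Y\cap\A^n$. It remains to see that the last map is injective.

Weak Lefschetz also gives $H^3(Y_{\bar E},\widehat\Z)=0$ and $H^4(Y_{\bar E},\widehat\Z(2))=\widehat\Z h^2$, where $h$ is the hyperplane class. Since $Y$ is Fano, $\CH_0=\Z$ over every algebraically closed extension of $E$. By \cite[Theorem 1]{BS}, this and the vanishing of $H^3$ imply that homologically trivial cycles of codimension two are torsion in the Chow group. Hence $\CH^2(Y)$ is the direct sum of $\Z h^2$ and a torsion group. So $\CH^2(Y)\otimes\Q/\Z=(\Q/\Z)h^2$, which injects into $H^4(Y_{\bar E},\Q/\Z(2))$.
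\end{proof}

For cubics, the form $\pi_3$ can be improved by one variable.

\begin{lem}\label{lem:albert}
Over $E=\bar k(t_1,\dots,t_r)$, $r\ge3$, there is a diagonal cubic $Y\subset\P^8$ such that $\{t_1,t_2,t_3\}$ dies in $K^M_3(E(Y))/3$.
\end{lem}
\begin{proof}
Let $A$ be the cyclic algebra with $u^3=t_1$, $v^3=t_2$ and $vu=\zeta uv$, where $\zeta$ is a primitive cube root of unity. The first Tits construction has the norm form
\[
 \mathrm{Nrd}(x)+t_3\mathrm{Nrd}(y)+t_3^{-1}\mathrm{Nrd}(z)-\mathrm{Trd}(xyz),\qquad x,y,z\in A.
\]
If this form has a non-trivial zero over an extension $L$ of $E$, then $t_3$ is a reduced norm from $A_L$ \cite[\S39]{KMRT}. In that case $\{t_1,t_2,t_3\}$ dies in $K^M_3(L)/3$.

Restrict the form to the nine-dimensional subspace
\[
 x\in\langle u,u^{-1},v,v^{-1}\rangle,\qquad y\in\langle uv,u^{-1}v^{-1},uv^{-1},u^{-1}v\rangle,\qquad z\in E.
\]
Give $u^gv^h$ the degree $(g,h)\in(\Z/3)^2$. The product $xyz$ has no component of degree zero, so its trace vanishes. Since $\mathrm{Nrd}$ is invariant under conjugation by $u$ and $v$, it involves only monomials of total degree zero. The degrees of the coordinates of $x$, and those of $y$, have the form $\pm\delta,\pm\delta'$ with $\delta,\delta'$ independent. Three such degrees have sum zero only if they are equal. So the restricted form is diagonal, and its coefficients are non-zero.
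\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:four}}]
(1) For $n=4,5$ use Theorem \ref{thm:lower}(2). For $n\ge6$ use Proposition \ref{prop:up}, whose hypotheses hold by (\ref{eq:CTS}) and Lemma \ref{lem:fano}.

(2) For $4\le n\le7$ use Theorem \ref{thm:lower}(1). For $n=8$ combine Lemma \ref{lem:albert}, Lemma \ref{lem:finite} and Proposition \ref{prop:down}.

Let $n\ge10$, and let $Y\subset\P^n$ be any diagonal cubic. The map $\eta^3_\infty(Y)$ is surjective by Lemma \ref{lem:fano}. Its kernel is killed by $3$, and is zero by Proposition \ref{prop:descent}(2), since $\dim Y\ge9$. So $\eta^3_3(Y)$ is an isomorphism. We conclude by (\ref{eq:CTS}) and Proposition \ref{prop:up}.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor:uniform}}]
Lemma \ref{lem:manin}, applied over $\mathbb C(t_1,\dots,t_4)$ with $j=4$, gives one point $P$ for which $V_P$ has a non-constant class. Multiplying the coordinates of $P$ by $d$-th powers does not change $V_P$ up to isomorphism, and gives a Zariski dense set of points.

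By Theorem \ref{thm:four}(1), each class in $H^4_{\infty,\nr}(V)$ comes from $F$. It is therefore pulled back from a dense open subset of $\G_m^n$, and its specializations at the points of that subset are constant.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BO} S. Bloch and A. Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ec. Norm. Sup\'er. 7 (1974).
\bibitem{BS} S. Bloch and V. Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983).
\bibitem{CT95} J.-L. Colliot-Th\'el\`ene, \emph{Birational invariants, purity and the Gersten conjecture}, Proc. Sympos. Pure Math. 58.1 (1995).
\bibitem{CT15} J.-L. Colliot-Th\'el\`ene, \emph{Descente galoisienne sur le second groupe de Chow: mise au point et applications}, Doc. Math., Extra Vol. Merkurjev (2015).
\bibitem{CTS} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{Low degree unramified cohomology of generic diagonal hypersurfaces}, Math. Res. Lett. 31 (2024), 1715--1729.
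\bibitem{GS} D. Gvirtz-Chen and A. N. Skorobogatov, \emph{Surfaces defined by pairs of polynomials}, arXiv:2305.08632.
\bibitem{KRS} B. Kahn, M. Rost and R. Sujatha, \emph{Unramified cohomology of quadrics, I}, Amer. J. Math. 120 (1998), 841--891.
\bibitem{KS} B. Kahn and R. Sujatha, \emph{Motivic cohomology and unramified cohomology of quadrics}, J. Eur. Math. Soc. 2 (2000), 145--177.
\bibitem{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The Book of Involutions}, Amer. Math. Soc., 1998.
\bibitem{Ko} J. Koll\'ar, \emph{Rational Curves on Algebraic Varieties}, Springer, 1996.
\bibitem{KM} D. Krashen and E. Matzri, \emph{Diophantine and cohomological dimensions}, Proc. Amer. Math. Soc. 143 (2015).
\bibitem{R96} M. Rost, \emph{Chow groups with coefficients}, Doc. Math. 1 (1996).
\bibitem{R07} M. Rost, \emph{On the basic correspondence of a splitting variety}, preprint.
\bibitem{Sa} T. Santens, \emph{Diagonal quartic surfaces with a Brauer--Manin obstruction}, arXiv:2201.04573.
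\bibitem{Sch} S. Schreieder, \emph{Torsion orders of Fano hypersurfaces}, Algebra Number Theory 15 (2021).
\bibitem{SK} T. Shioda and T. Katsura, \emph{On Fermat varieties}, T\^ohoku Math. J. 31 (1979).
\bibitem{U} T. Uematsu, \emph{On the Brauer group of diagonal cubic surfaces}, Q. J. Math. 65 (2014); arXiv:1412.0087.
\bibitem{V03} V. Voevodsky, \emph{Reduced power operations in motivic cohomology}, Publ. Math. IH\'ES 98 (2003).
\bibitem{V10} V. Voevodsky, \emph{Motivic Eilenberg--MacLane spaces}, Publ. Math. IH\'ES 112 (2010), 1--99.
\bibitem{V11} V. Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. 174 (2011), 401--438.
\end{thebibliography}
\end{document}
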